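\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\disc}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\qf}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\rO}{\operatorname{O}}
\newcommand{\rQ}{\operatorname{Q}}
\newcommand{\rU}{\operatorname{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
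\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\numberwithin{equation}{section}

\title[The twisted doubling $\gamma$-factor over function fields]
{On the twisted doubling $\gamma$-factor for classical groups over function fields of arbitrary characteristic}
\author{Claude}
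\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the twisted doubling method to define an analytic $\gamma$-factor for irreducible representations of $G\times\GL_k$, where $G$ is a classical group over a local function field. Characteristic two is allowed, $G$ need not be quasi-split, and $k$ is arbitrary, except that $k=1$ for quaternionic unitary groups. We prove that this factor equals the Artin $\gamma$-factor of the Genestier--Lafforgue parameter, and that its standard properties characterize it. This extends a theorem of Kakuhama, which concerns $k=1$ and odd characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a local field of characteristic $p>0$, and let $G$ be a symplectic, special orthogonal, unitary or connected quaternionic unitary group over $F$, attached to a space $\V$. Let $K$ be the quadratic algebra defining $G$ in the unitary case, and $K=F$ otherwise. Genestier and Lafforgue \cite{GL17} attach a semisimple parameter $\sigma_\pi$ to every irreducible representation $\pi$ of $G(F)$. Together with an irreducible representation $\tau$ of $\GL_k(K)$, it yields a tensor product representation $\sigma_{\pi\times\tau}$ of the Weil group of $F$ (Sect.~\ref{par}). One would like to have a factor $\gamma^\V(s,\pi\times\tau,\psi)$, defined by local harmonic analysis whether or not $\pi$ is generic, such that
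\begin{equation}\label{goal}
\gamma^\V(s,\pi\times\tau,\psi)=\gamma_F(s,\sigma_{\pi\times\tau},\psi).
\end{equation}
For $p\neq2$ and $k=1$, Kakuhama \cite{Kak20} constructed a factor by the doubling method of Piatetski-Shapiro and Rallis \cite{GPSR87}, following the characteristic zero theory of \cite{LR05,Gan12,Yam14,Kak19}. His main theorem lists properties of this factor which characterize it. He deduced \eqref{goal} under an assumption on the parameters of certain trivial representations \cite[Corollary 4.7]{Kak20}.

In this paper, we construct the factor for every $p$ and every $k$, and we prove \eqref{goal} unconditionally. One restriction remains: for quaternionic unitary groups we treat every $p$, but only $k=1$. For larger $k$ our argument would need function field versions of the automorphic quaternionic Speh representations of \cite{Cai23}, which we do not construct.

Let us describe the main result. We define
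\[
\gamma^\V(s+\tfrac12,\pi\times\tau,\psi)=e(G)^k\,\lambda_\V^{\kappa}\,\omega_{\tau_s}(\disc)\,d^\V(s,\tau)\,\Gamma^\V(s,\pi,\tau),
\]
where
\begin{itemize}
\item $\Gamma^\V(s,\pi,\tau)$ is the factor in the functional equation of the twisted doubling integrals with respect to the unnormalized intertwining operator (Sect.~\ref{zeta});
\item $d^\V(s,\tau)$ is a normalizing factor of Langlands' type, which does not involve $\pi$, and $\kappa$ is an explicit integer (Sect.~\ref{defgamma});
\item $e(G)$ is the Kottwitz sign, $\lambda_\V$ is a Langlands constant, $\disc$ is the determinant of $\V$, and $\omega_{\tau_s}$ is the central character of $\tau|\det|^s$.
\end{itemize}
Theorem \ref{main} states that this factor satisfies \eqref{goal}, that it has the properties considered in \cite{LR05,Kak20}, and that these properties determine it. As a consequence, outside the quaternionic cases, $\std\circ\sigma_\pi$ can be read off from the zeros and poles of factors defined by local integrals (Corollary \ref{mult}). For $p\ne2$ and $k=1$ little has to be added to \cite{Kak20}; the substance of the theorem lies in the cases $p=2$ and $k>1$.

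The twisted doubling integrals are due to Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19}, and Cai \cite{Cai21} unfolded them for all classical groups over number fields. The local $\gamma$-factors for split groups were developed in \cite{CFK22}, using \cite{CFGoK23,GK23}. These works are set in characteristic zero. We follow their plan, but prove what we need in characteristic $p$. Doubling $\gamma$-factors in algebraic families were studied by Girsch \cite{Gir21,Gir24}. The comparison with Galois $\gamma$-factors through globalization follows Henniart and Lomel\'{\i} \cite{HL13} and Gan and Lomel\'{\i} \cite{GL18}, who treat Langlands--Shahidi factors and Plancherel measures.

Our treatment differs from these works at three points. First, for a quadratic space of odd dimension in characteristic two the usual doubled space $\V\perp(-\V)$ is degenerate, so we replace it by one that works in all cases (Sect.~\ref{doubled}). Second, we use no Whittaker functional on the doubled group to normalize the intertwining operator. Third, the only groups for which we evaluate an integral directly are tori. For a group which is not quasi-split, a global argument proves \eqref{goal} up to a root of unity, and the sign of both sides for large real $s$ shows that this root of unity is $1$ (Sect.~\ref{sign}).

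\section{Settings and notations}

\subsection{Fields}

Let $F$ be a local field of any characteristic $p>0$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field of order $q$. Let $E$ be $F$, a quadratic \'etale $F$-algebra, or a quaternion algebra over $F$; it may be split. We use the following notation.
\begin{itemize}
\item $*$ is the main involution of $E$ (the identity if $E=F$), $K$ is the center of $E$, and $\Nrd:\M_m(E)\to K$ is the reduced norm.
\item $|\cdot|$ is the normalized absolute value of $K$.
\item $\psi$ is a non-trivial character of $F$, and $\psi_K=\psi\circ\Tr_{K/F}$.
\item If $E\ne F$, then $E_0$ is the kernel of the surjection $E\to F$, $x\mapsto x+x^*$.
\item $F$ and $E$ carry the self-dual measures, and $E_0$ the measure compatible with $E/E_0\cong F$.
\item $\gamma_F(s,\sigma)$ and $\gamma_K(s,\sigma)$ are the $\gamma$-factors of representations of the Weil groups $W_F$ and $W_K$, taken with respect to $\psi$ and $\psi_K$. For characters they are Tate's factors.
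\end{itemize}
If $K=F\times F$, a representation of $W_K$ means a pair of representations of $W_F$. Then $\Ind_{K/F}$ is the direct sum, and $|\cdot|$ and $\gamma_K$ are products of two terms.

\subsection{Groups}

We consider five cases, and attach to each of them a sign $\epsilon$, a subgroup $\Lambda\subset E$, and an integer $\eta$:
\[
\begin{array}{c|ccccc}
 & (\rO)&(\Sp)&(\rU)&(\rQ_1)&(\rQ_{-1})\\ \hline
{[E:F]}&1&1&2&4&4\\
\epsilon&1&-1&1&1&-1\\
\Lambda&0&F&E_0&E_0&F\\
\eta&-1&1&0&1&-1
\end{array}
\]
For matrices, $*$ is the conjugate transpose. A matrix $B\in\M_n(E)$ defines a space $\V=(V,\langle\ ,\ \rangle,\qf)$ by
\[
V=E^n,\qquad \langle x,y\rangle=x^*Ry\quad(R=B+\epsilon B^*),\qquad \qf(x)=x^*Bx\bmod\Lambda.
\]
Put $\disc=\Nrd R$, except in the odd orthogonal case, where $\disc$ is the half-determinant $\frac12\det R$ (an integral polynomial in the entries of $B$). We always assume $\disc\in F^\times$. Then $R$ is invertible unless $p=2$ and we are in the odd orthogonal case. In every case
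\begin{equation}\label{nondeg}
v\neq0\ \text{ and }\ \qf(v)=0\quad\Longrightarrow\quad Rv\ne0.
\end{equation}
A submodule is \emph{totally isotropic} if both forms vanish on it. Put $c=n$ if $E=K$, and $c=2n$ otherwise.

Let $G=G(\V)$ be the connected reductive isometry group of $\V$; in the case $(\rO)$ this is $\SO(\V)$. We write $G$ for $G(F)$ as well. If $E=F\times F$, then $G\cong\GL_n(F)$. If $E=\M_2(F)$, Morita equivalence gives a space $\V^\natural$ of type $(\Sp)$ or $(\rO)$ with the same $G$, $c$ and $\eta$. If $E=K$, we call $\V$ \emph{quasi-split} when it is an orthogonal sum of hyperbolic planes and a space of rank $0$ in the case $(\Sp)$, at most $1$ in the case $(\rU)$, and at most $2$ in the case $(\rO)$. If $E\neq K$, we call $\V$ quasi-split when $E$ is split and $\V^\natural$ is quasi-split.

Let $\chi_\V$ be the quadratic character of $E/F$ in the case $(\rU)$. If $\eta=-1$ and $c$ is even, let $\chi_\V$ be the character of the discriminant algebra of $\V$, given by the Arf invariant if $p=2$. Put $\chi_\V=1$ in the other cases. Define
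\[
\lambda_\V=\varepsilon(\tfrac12,\chi_\V,\psi),\qquad e(G)=(-1)^{\rk G_{\rm qs}-\rk G},
\]
where $\rk$ is the $F$-rank and $G_{\rm qs}$ is the quasi-split inner form. In the case $(\rU)$ we have $\gamma_F(s,\Ind_{K/F}\sigma)=\lambda_\V^{\dim\sigma}\gamma_K(s,\sigma)$.

\subsection{Representations}

Representations are smooth and complex, and parabolic induction is normalized. We call an irreducible representation \emph{principal} if its cuspidal support is a character of a minimal Levi subgroup.

Throughout, $\pi$ is an irreducible representation of $G$ and $\tau$ is an irreducible representation of $\GL_k(K)$, with central character $\omega_\tau$. \emph{If $E\neq K$ we assume $k=1$.} Put $\tau_s=\tau|\det|^s$, and let $\tau^*$ be the conjugate of $\tau$ by the automorphism $*$ of $K$.

For a Bernstein component $\fs$ of $G$, let $\fz_\fs$ be its ring of regular functions \cite{Ber84}. It acts on $C_c^\infty(G)$ so that $\pi(z\varphi)=z(\pi)\pi(\varphi)$. It is the ring of all endomorphisms of the summand $C_c^\infty(G)_\fs$ commuting with left and right translations. We let $\fz_\fs$ act on all smooth representations in such a way that the above is its action on the right regular representation. Thus $z$ acts on $\pi^\vee$ by $z(\pi)$.

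\subsection{Parameters}\label{par}

Fix $\ell\ne p$ and an isomorphism $\C\cong\overline{\mathbb Q}_\ell$. We use the following facts about the map $\pi\mapsto\sigma_\pi$ for connected reductive groups.
\begin{itemize}
\item[(P1)] It is compatible with parabolic induction, products, twists by characters, contragredients, and class field theory for tori. For general linear groups and their inner forms it is the semisimplification of the usual correspondence. See \cite[Th\'eor\`emes 0.1, 8.1]{GL17}, \cite[Theorem I.9.6]{FS21} and \cite[Theorems C, D]{LH23}.
\item[(P2)] A cuspidal automorphic representation $\Pi$ over a global function field, with central character of finite order, has a global $\ell$-adic parameter whose semisimplified restriction to the Weil group at any place $v$ is $\sigma_{\Pi_v}$ \cite{Laf18,GL17}.
\end{itemize}
We regard $\std\circ\sigma_\pi$ as a representation of $W_K$. Its dimension is $c+1$, $c$ or $2\lfloor c/2\rfloor$ according as $\eta=1$, $0$ or $-1$. In the case $(\rU)$ it is the standard base change. Put
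\[
\sigma_{\pi\times\tau}=\Ind_{K/F}\bigl((\std\circ\sigma_\pi)\otimes\sigma_\tau\bigr).
\]
Write $[m]=\bigoplus_{i=1}^m|\cdot|^{(m+1)/2-i}$, which is zero if $m\le0$. The semisimplified principal parameter, composed with $\std$, is
\[
\sigma_0=\begin{cases}[c-1]\oplus\chi_\V&\text{if $\eta=-1$ and $c>0$ is even},\\ [c+\eta]&\text{otherwise}.\end{cases}
\]

\begin{lem}\label{triv}
For the trivial representation $1_\V$ of $G$ we have $\std\circ\sigma_{1_\V}=\sigma_0$.
\end{lem}

\begin{proof}
The representation $1_\V$ embeds in $\Ind_{P_0}^G\delta_{P_0}^{-1/2}$ for a minimal parabolic subgroup $P_0$. By (P1) it suffices to show that the trivial representation of the Levi factor $M_0$ has the principal parameter of $M_0$, after composition with $\std$. Now $M_0$ is a localization of a global group of the same shape, which has no proper parabolic subgroup because $M_0$ has none. So the constant function on this global group is a cusp form. Its Satake parameters are those of the principal parameter. The claim follows from (P2) and the Chebotarev density theorem.
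\end{proof}

\subsection{Global notations}

A \emph{global datum} consists of a global function field $\F$ with adele ring $\A$, a division algebra $\E$ over $\F$ of one of the above types with center $\K$, a space $\underline\V$ over $\E$ which is not an orthogonal hyperbolic plane, and a non-trivial character $\underline\psi$ of $\A/\F$. The group $\underline G=G(\underline\V)$ then has anisotropic center, so its cusp forms have compact support modulo $\underline G(\F)$.

Two spaces are \emph{similar} if they become isometric after multiplying $B$ by an element of $F^\times$. Similarity classes are open in $\M_n(E)$. (In the odd orthogonal case, split off a line and scale its form to $x^2$.) By weak approximation, every $(F,E,\V)$ is therefore similar to the localization of a global datum at a place $v_0$. The components $\underline\psi_{v_0}$ are dense among the characters $\psi_a:x\mapsto\psi(ax)$.

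\section{The doubling method}

We assume $n>0$ in this section. For $n=0$ we put $\disc=1$ and $\Gamma^\V=1$.

\subsection{Doubled spaces}\label{doubled}

Let $W=E^{kn}\oplus E^{kn}$ be the hyperbolic space with $\qf(x,y)=x^*y$ and $\langle(x,y),(x',y')\rangle=x^*y'+\epsilon y^*x'$. Let $H$ be its full isometry group, with identity component $H^\circ$. A \emph{Lagrangian} is a free totally isotropic submodule of half rank. The stabilizer $P$ of $L=E^{kn}\oplus0$ is generated by
\[
\mm(a)=\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix}\quad(a\in\GL_{kn}(E)),\qquad
\nn(Z)=\begin{pmatrix}1&Z\\0&1\end{pmatrix}\quad(Z\in\fn).
\]
Here $\fn$ consists of the $Z$ with $Z^*=-\epsilon Z$ and diagonal entries in $\Lambda$. It carries the product measure in the entries on and above the diagonal. We have $\delta_P(\mm(a))=|\Nrd a|^{kc+\eta}$. We identify $P\backslash H^\circ$ with a set $\cL$ of Lagrangians by $h\mapsto h^{-1}L$.

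Write the two summands of $W$ as $X_1\oplus\dots\oplus X_k$ and $Y_1\oplus\dots\oplus Y_k$, with $X_i=Y_i=E^n$. Put
\[
V^\Box=X_k\oplus Y_k,\qquad X=\bigoplus_{i<k}X_i,\qquad Y=\bigoplus_{i<k}Y_i.
\]
Define $i_1,i_2:V\to V^\Box$ by
\[
i_1(v)=(B^*v,v),\qquad i_2(v)=(\epsilon Bv,-v).
\]
Their images $V_1$ and $V_2$ are isometric to $\V$ and $-\V$, and each is the orthogonal complement of the other in $V^\Box$. If $R$ is invertible, then $V^\Box=V_1\perp V_2$ and $X_k$ is the diagonal, as usual. Let $\widetilde G\subset H$ be the subgroup fixing $X$, $Y$ and $V_1$ pointwise.

\begin{lem}\label{Gtilde}
The group $\widetilde G$ acts simply transitively on the Lagrangians of $V^\Box$ complementary to $V_2$. Restriction to $V_2$ identifies $\widetilde G\cap H^\circ$ with $G$. There is a central element $\zeta\in\widetilde G$ with $\zeta^2=1$, which acts on $V_2$ by $-1$ and lies outside $H^\circ$ exactly in the odd orthogonal case.
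\end{lem}

\begin{proof}
A Lagrangian complementary to $V_2$ is complementary to $V_1$, and the form identifies it with the dual of $V_1$. Given two of them, exactly one linear map fixes $V_1$ and carries the first to the second compatibly with these identifications. This map is an isometry, which proves the first assertion.

The others are clear if $R$ is invertible. In the odd orthogonal case write $V_1=V'\perp Fv$, with $V'$ non-degenerate and $\qf(v)\ne0$. The orthogonal complement $V''$ of $V'$ in $V^\Box$ is non-degenerate of dimension $n+1$. We have $V_2=v^\perp\cap V''$, and $\widetilde G$ is the stabilizer of $v$ in $\rO(V'')$. In every characteristic this stabilizer is $\SO(V_2)\times\{1,\zeta\}$, where $-\zeta$ is the reflection in $v$.
\end{proof}

From now on $G$ is embedded in $H$ in this way. There is also the diagonal embedding $g\mapsto g^\Delta\in P$. The element $g^\Delta$ acts by $g$ on $V_1$ and on $Y_i$ for $i<k$, and by $g^{*-1}$ on every $X_i$. It acts by $g$ on $V_2$, commutes with $\zeta$, and induces conjugation by $g$ on $G$.

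Grade $W$ by $\deg X_i=k-i$ and $\deg Y_i=i-k$. Let $U$ be the group of $u\in H$ such that $u-1$ lowers degrees; it is the unipotent radical of a parabolic subgroup. Let $N_k\subset\GL_{kn}(E)$ be the group of lower unipotent matrices with blocks of size $n$, and put
\[
\psi_N(a)=\psi_K\Bigl(\sum_{i<k}\tr a_{i+1,i}\Bigr).
\]
Then $U\cap P=\mm(N_k)$. Let $\pr:W\to L$ be the projection along $Y\oplus V_2$. On $V^\Box$ it is $(x,y)\mapsto x+\epsilon By$, which is adjoint to $i_1$. The group $U\widetilde G$ acts on $W/(Y\oplus V_2)\cong L$ through $N_k$, and we let $\psi_U$ be the pull-back of $\psi_N$ to $U$. It is fixed by $\widetilde G$ and by $G^\Delta$.

The Lagrangians $L'$ with $L'\cap Y=0$ are the $U$-translates of the $L^\Box\oplus X$, where $L^\Box$ is a Lagrangian of $V^\Box$, uniquely determined by $L'$. By Lemma \ref{Gtilde},
\[
\Omega=\{L'\in\cL\mid L'\cap(Y\oplus V_2)=0\}\cong\mm(N_k)\backslash UG.
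\]
Fix a compact open subgroup $H_{\rm c}$ with $H=PH_{\rm c}$. For $h=\mm(a)\nn(Z)h_{\rm c}$ with $h_{\rm c}\in H_{\rm c}$, put $\nu(h)=|\Nrd a|$. If $h\in UG$, then $\pr\circ h^{-1}$ is unipotent on $L$, and so
\begin{equation}\label{nu}
\nu(h)=\bigl|\Nrd(\pr\circ h_{\rm c}^{-1}|_L)\bigr|.
\end{equation}
The right hand side is a continuous function on the compact space $\cL$ which vanishes exactly outside $\Omega$. Hence $\nu$ is bounded on $\Omega$, and the subsets $\{\nu\ge t\}$ of $\Omega$ with $t>0$ are compact.

\subsection{Speh representations}\label{speh}

In this subsection $E=K$. We assume in the proofs that $K$ is a field; for $K=F\times F$ one treats the two factors separately. In characteristic zero, see \cite{CFGoK23,LM20} for these results.

For the moment let $L$ be any finite-dimensional graded vector space, with an endomorphism $A$ of degree $1$. Let $N$ be the group of $u\in\GL(L)$ such that $u-1$ lowers degrees, and put $\psi_A(u)=\psi_K(\tr A(u-1))$. We denote the stabilizer of a vector $v$ by a superscript $v$.

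Let $v_1\ne0$ be a vector, and let $\rho$ be a smooth representation of $\GL(L)^{v_1}$. The characters of the subgroup $S_1=\Hom(L/Kv_1,Kv_1)$ correspond to the vectors of $L/Kv_1$. Let $\Phi\rho$ be the space of coinvariants for the character attached to a vector $v_2\ne0$. It is a representation of $\GL(L/Kv_1)^{v_2}$. Up to a twist and the transpose inverse, $\Phi$ is the functor $\Phi^-$ of \cite[\S3]{BZ77}. Thus $\Phi^k\rho=0$ means that the derivatives of $\rho$ of order greater than $k$ vanish, and in that case $\Phi^{k-1}\rho$ is the $k$-th derivative, up to a twist by a positive character.

\begin{lem}\label{exch}
Let $v_1$ be homogeneous, and let $L'$ be a graded $A$-stable complement of $Kv_1$ which contains $v_2=Av_1\neq0$. Let $N'\subset\GL(L')$ be the group attached to the grading of $L'$. Then
\[
\rho_{N^{v_1},\psi_A}\cong(\Phi\rho)_{N'^{v_2},\psi_A}.
\]
\end{lem}

\begin{proof}
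We have $N^{v_1}=(S_1\cap N)\rtimes N'$. By Fourier transform on $S_1$, $\rho$ is the space of compactly supported sections of a sheaf on $L'$, whose stalk at $v_2$ is $\Phi\rho$ \cite[\S5]{BZ76}. Taking $(S_1\cap N,\psi_A)$-coinvariants restricts the sheaf to the affine subspace $v_2+L'_{\le\deg v_1}$. The group $N'$ is transitive on this subspace. So these coinvariants are compactly induced from the representation $\Phi\rho$ of $N'^{v_2}$, and the lemma follows from Frobenius reciprocity.
\end{proof}

Let $\{\tau_1,\dots,\tau_t\}$ be the cuspidal support of $\tau$, with $\tau_j$ a representation of $\GL_{k_j}$. Let $Z_n(\tau_j)$ be the Zelevinsky representation of the segment $[\tau_j|\det|^{(1-n)/2},\tau_j|\det|^{(n-1)/2}]$ \cite[\S3]{Zel80}; for a character $\tau_j$ it is $\tau_j\circ\det$. Over the ring $\cA=\C[q^{\pm s_1},\dots,q^{\pm s_t}]$ consider the induced representation
\[
\rho=Z_n(\tau_1)|\det|^{s_1}\times\dots\times Z_n(\tau_t)|\det|^{s_t}
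\]
of $\GL_{kn}(K)$, and the character $\omega=\prod_j\omega_{\tau_j}|\cdot|^{k_js_j}$. Let $\rho(\tau)$ be the specialization at $s_1=\dots=s_t=0$.

\begin{prop}\label{model}
\begin{enumerate}
\item We have $\Phi^k\rho=0$. If $K^{kn}$ has any grading, and $A$ is of degree $1$ with $A^k\ne0$, then $\rho_{N,\psi_A}=0$.
\item There is an isomorphism $\W:\rho_{N_k,\psi_N}\to\cA$. The element $\diag(a,\dots,a)$ acts on this module by $\omega(\det a)$.
\end{enumerate}
\end{prop}

\begin{proof}
The only non-zero derivative of positive order of $Z_n(\tau_j)$ has order $k_j$, and it is $Z_{n-1}(\tau_j)$ twisted by $|\det|^{\pm1/2}$ \cite[Theorem 3.5]{Zel80}. By the Leibniz rule \cite[\S4]{BZ77}, $\Phi^k\rho=0$, and $\Phi^{k-1}\rho$ is a positive twist of the representation $\rho$ for $n-1$.

For (1), decompose the space into homogeneous Jordan chains of $A$. One of them, $v_1,v_2,\dots$, has length greater than $k$. Applying Lemma \ref{exch} $k$ times along it gives $\rho_{N^{v_1},\psi_A}=0$.

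For (2), note that $(N_k,\psi_N)$ is a pair $(N,\psi_A)$ with $n$ chains of length $k$. Choose one chain, and let $L''$ be the span of the others. Its first vector has the lowest degree, so $N^{v_1}=N$, and its last vector has the highest degree. After $k-1$ applications of Lemma \ref{exch} we reach the same module for $n-1$, attached to $L''$. By induction it is isomorphic to $\cA$.

The diagonal $\GL_n$ acts by some character $\chi\circ\det$, and its center shows that $\chi^n=\omega^n$. The isomorphism just constructed commutes with the scalars of $L''$, up to a positive character. Hence $(\chi/\omega)^{n-1}$ is positive. So $\chi/\omega$ is positive and of finite order, and $\chi=\omega$.
\end{proof}

If $E\neq K$, so that $k=1$, we put $\cA=\C[q^{\pm s_1}]$, $\omega=\tau|\cdot|^{s_1}$ and $\rho=\omega\circ\Nrd$, and we let $\W$ be the identity.

\subsection{Zeta integrals and intertwining operators}\label{zeta}

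Put $I(\rho)=\Ind_P^H\rho$, and let $I^+(\rho)$ be the $H^\circ$-summand of sections supported on $H^\circ$. For $f\in I(\rho)$ define
\[
\varphi_f(g)=\int_{\mm(N_k)\backslash U}\W(f(ug))\psi_U(u)^{-1}\,du,\qquad
Z(f,\pi)=\int_G\varphi_f(g)\pi(g)\,dg.
\]
Give each $q^{-s_j}$ degree $1$. Then $\rho$ is a graded module, $\rho(a)$ has degree $-\log_q|\Nrd a|$, and we take $\W$ homogeneous. By the remark after \eqref{nu}, each homogeneous part of the integrand has compact support in $\Omega$, and the degrees are bounded below. We understand the integrals as the resulting formal Laurent series.

Let $J$ be the block antidiagonal matrix with $J_{i,k+1-i}=(-1)^{i-1}1_n$, and define $w\in H$ by $w(x,y)=(Jy,\epsilon Jx)$. The automorphism $a\mapsto Ja^{*-1}J^{-1}$ preserves $N_k$ and $\psi_N$. Let $\rho^w$ be the composite of $\rho$ with it. By the Gelfand--Kazhdan theorem, $\rho^w$ is the family attached to $\tau^{*\vee}$, with variables $-s_j$. We use the same functional $\W$ for $\rho^w$. Define
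\[
Mf(h)=\int_{\fn}f(w\,\nn(Z)\,h\,\zeta^k)\,dZ.
\]
Call $b\in\fz_\fs\otimes\cA$ \emph{admissible} if, for every $\pi$ in $\fs$, the function $b(\pi)$ does not vanish identically on any line $\{(s_1+s,\dots,s_t+s)\mid s\in\C\}$. The operator $M$ is a composite of rank one operators attached to roots in $\fn$. By \cite[\S IV.1]{Wal03} there is an admissible $b_0\in\cA$ such that $b_0M$ maps $I(\rho)$ to $I(\rho^w)$. Since $w\zeta^k\in H^\circ$, it respects the summands $I^+$. It commutes with $G$ and $G^\Delta$, and it descends to $(U,\psi_U)$-coinvariants.

We regard $I^+(\rho)$ as the space of sections of an equivariant sheaf on $\cL$. Let $P_{L'}$ be the stabilizer of $L'\in\cL$. It acts on the stalk at $L'$ through $\GL(L')$. Let $\rho_{L'}$ be the space of $(U\cap P_{L'},\psi_U)$-coinvariants of this stalk. The next lemma is our version of the orbit analysis in \cite{CFGK19,Cai21,GK23}.

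\begin{lem}\label{orbit}
\begin{enumerate}
\item If $L'\cap Y\ne0$, then $\rho_{L'}=0$.
\item If $L'=L^\Box\oplus X$ and $D=L^\Box\cap V_2$, then the unipotent subgroup $\Hom(L'/D,D)$ of $\GL(L')$ acts trivially on $\rho_{L'}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k=1$, then $Y=0$ and $\rho$ is a character. So assume $k>1$. Two parabolic subgroups contain a common maximal split torus. After moving $L'$ by $U$, we may therefore assume that it is graded:
\[
L'=\bigoplus_{i<k}Y_i'\oplus L^\Box\oplus\bigoplus_{i<k}X_i',
\]
where $X_i'$ is the annihilator of $Y_i'$. Then $U\cap P_{L'}$ is generated by root subgroups, and it maps onto the group $N$ of the graded module $L'$. Let $A$ be the endomorphism of $W$ of degree $1$ given by
\[
Y_1\to\dots\to Y_{k-1}\xrightarrow{\ i_1\ }V^\Box\xrightarrow{\ \pr\ }X_{k-1}\to\dots\to X_1,
\]
where all blocks are identified with $E^n$ and the unlabelled arrows are identities.

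The character $\psi_U(u)$ depends only on the components $X_i\to X_{i+1}$ ($i\le k-2$) and $X_{k-1}\to V^\Box$ of $u$. As $u$ runs over the elements fixing $L'$ pointwise, these components run over $\Hom(X_i/X_i',X_{i+1}')$ and $\Hom(X_{k-1}/X_{k-1}',L^\Box)$. Such $u$ act trivially on the stalk. Hence $\rho_{L'}=0$ unless $AX_{i+1}'\subset X_i'$ and $AL^\Box\subset X_{k-1}'$. By adjunction, these conditions give $AL'\subset L'$. Assume them, and write each trace occurring in $\psi_U$ as the trace on $X_i'$ plus the trace on $X_i/X_i'$, the dual of $Y_i'$. We find that $\psi_U$ is the pull-back of the character $\psi_{A'}$ of $N$, where $A'$ is obtained from $A|_{L'}$ by changing the signs of some components.

If $L'\cap Y\ne0$, there is a vector $v\ne0$ in $Y_{k-1}'$. Since $i_1(v)\in L'$, we have $\qf(v)=0$. Thus $A^kv=\epsilon Rv\ne0$ by \eqref{nondeg}, and (1) follows from Proposition \ref{model}(1).

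In (2), $D$ is the kernel of $A$ on $L^\Box$. So $\Hom(X,D)\subset N$ acts trivially on $\rho_{L'}$, and the abelian group $\Hom(L^\Box/D,D)$ normalizes $N$ and fixes $\psi_{A'}$. Place $D$ in degree $-1$. A non-trivial character of the latter group is given by a non-zero map $D\to L^\Box/D$. Together with $A'$, this map defines an endomorphism of degree $1$. Its $k$-th power is non-zero, because $L^\Box/D\to X_{k-1}\to\dots\to X_1$ is injective. By Proposition \ref{model}(1), $\rho_{L'}$ has no coinvariants for any non-trivial character, so the action is trivial.
\end{proof}

For a totally isotropic submodule $D\ne0$ of $V_2$, let $P_D=M_DN_D$ be its stabilizer in $G$. Let $z_D$ be the central element of $M_D$ which acts by $\varpi$ on $D$, by $\varpi^{-1}$ on a dual submodule, and trivially on their orthogonal complement. For $k=1$ the following filtration goes back to Kudla and Rallis \cite{KR05}.

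\begin{prop}\label{filt}
The map $f\mapsto\varphi_f$ identifies the coinvariants of the sections supported on $\Omega$ with a submodule $C_c^\infty(G)\otimes\cA$ of $I^+(\rho)_{U,\psi_U}$. The quotient has a finite filtration by representations $\Ind_{P_D}^G\xi_D$ with $D\neq0$. Each $\xi_D$ is killed by a finite product $\prod_i(z_D-a_i)$, where the $a_i\in\cA$ are non-zero monomials of positive degree.

If $E=K$ and the $\tau_j$ are unitary characters, then $a_i$ has absolute value less than $1$ at $s_1=\dots=s_t=s$ whenever $\Re s\ge0$.
\end{prop}

\begin{proof}
We use the localization principle of \cite[\S\S2, 6]{BZ76}. By Lemma \ref{orbit}(1), the closed set $L'\cap Y\ne0$ does not contribute to the coinvariants. Its complement is fibered in $U$-orbits over the Lagrangians $L^\Box$. So $I^+(\rho)_{U,\psi_U}$ is the space of sections of a $G$-equivariant sheaf on the set of these $L^\Box$, whose stalks are the $\rho_{L'}$ twisted by modulus characters. The open orbit gives $C_c^\infty(G)\otimes\cA$.

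Stratify the rest according to the $G$-orbit of $D=L^\Box\cap V_2$. By Witt's theorem there are finitely many strata. Each is fibered over $G/P_D$, so it contributes a representation induced from $P_D$. Since $D\subset L^\Box\subset D^\perp$, the group $N_D$ and the element $z_D$ fix every $L^\Box$ in the fiber over $D$, and they act trivially on $L'/D$. By Lemma \ref{orbit}(2), $N_D$ acts trivially on the stalks, and each stalk is a quotient of a twist of the Jacquet module of $\rho$ along $D$. By the geometric lemma, this Jacquet module has a finite filtration on whose quotients $z_D$ acts by constant multiples of $|\varpi|^{\sum r_js_j}$. Here the $r_j\ge0$ are integers whose sum $r>0$ is $\dim_KD$ if $E=K$. This gives the $a_i$.

Suppose that $E=K$ is a field and the $\tau_j$ are unitary characters. Then the constant has absolute value $|\varpi|^x$, where
\[
x=-r(k-1)n+\frac{r(kn+\eta)}2+\frac{r(kn-r)}2-\sum_j\frac{r_j(n-r_j)}2-\frac{r(n+\eta-r)}2=\frac12\sum_jr_j^2>0.
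\]
The five terms come, in order, from the measure on $(U\cap P_{L'})\backslash U$, from $\delta_P^{1/2}$, from the normalization of the Jacquet module, from its exponents, and from $\delta_{P_D}^{-1/2}$. If $K=F\times F$, then $x$ is a sum of two such expressions.
\end{proof}

By a \emph{$\pi$-map} we mean an $\cA$-linear $G$-map from $I^+(\rho)_{U,\psi_U}$ to a smooth representation over $\operatorname{Frac}\cA$ on which the Bernstein center acts as it does on $\pi^\vee$.

\begin{thm}\label{lfe}
\begin{enumerate}
\item The series $Z(f,\pi)$ is a rational function, and $Z(\,\cdot\,,\pi)$ is a $\pi$-map. Every $\pi$-map is determined by its restriction to $C_c^\infty(G)$.
\item There is a unique $\Gamma(\pi,\rho)\in\operatorname{Frac}\cA$ such that $Z(Mf,\pi)=\Gamma(\pi,\rho)Z(f,\pi)$ for all $f$. More generally, if $T$ and $T^w$ are $\pi$-maps for $\rho$ and $\rho^w$ which agree on $C_c^\infty(G)$, then $T^w\circ M=\Gamma(\pi,\rho)T$.
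\item For each $\fs$ there are $z,z'\in\fz_\fs\otimes\cA$, with $z'$ admissible, such that $\Gamma(\pi,\rho)=z(\pi)/z'(\pi)$ for all $\pi$ in $\fs$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q_D\in\fz_\fs[x]$ be the monic polynomial whose value at $\pi$ is $\prod_\chi(x-\chi(z_D))$. Here $\chi$ runs, with multiplicity, over the central characters of those Weyl conjugates of the cuspidal support of $\pi^\vee$ whose Levi subgroup lies in $M_D$. The ring $\fz_\fs$ acts on $\Ind_{P_D}^G\xi_D$ through the Bernstein center of $M_D$, in which $Q_D(z_D)=0$ on the relevant components. As $\prod_iQ_D(a_i)=\prod_i(Q_D(a_i)-Q_D(z_D))$ is divisible by $\prod_i(z_D-a_i)$, the admissible element
\begin{equation}\label{bdef}
b=\prod_D\prod_iQ_D(a_i)\in\fz_\fs\otimes\cA
\end{equation}
maps $I^+(\rho)_{U,\psi_U}$ into $C_c^\infty(G)_\fs\otimes\cA$. The formal integral $Z$ is $G$-equivariant, so $b(\pi)Z(f,\pi)=Z(bf,\pi)$ is a Laurent polynomial. In the same way $b(\pi)T(f)=T(bf)$ for any $\pi$-map $T$. This proves (1).

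Let $b^w$ be the element \eqref{bdef} for $\rho^w$, and put $z'=b^wb_0$. Then $z'M$ restricts to an endomorphism of $C_c^\infty(G)_\fs\otimes\cA$ commuting with right translations. By Proposition \ref{model}(2), $g^\Delta$ acts on the source by conjugation times $\omega(\Nrd g^{*-1})$, and on the target by conjugation times $\omega(\Nrd g)$. These scalars are equal. So the endomorphism also commutes with left translations, and it is an element $z\in\fz_\fs\otimes\cA$. Hence $T^w\circ M$ and $z(\pi)z'(\pi)^{-1}T$ are $\pi$-maps which agree on $C_c^\infty(G)$. This proves (2) and (3).
\end{proof}

We denote by $\Gamma^\V(s,\pi,\tau)$ the restriction of $\Gamma(\pi,\rho)$ to the line $s_1=\dots=s_t=s$. The operator $M$ is functorial in $\rho$, and taking coinvariants is exact. Therefore the functional equation holds, with the same factor, for every subquotient of $\rho(\tau)$ with non-zero $(N_k,\psi_N)$-coinvariants. In particular the order of the $\tau_j$ is irrelevant.

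\subsection{Change of the data}

Put $\Gamma_0^\V(s,\pi,\tau)=\omega_{\tau_s}(\disc)\,\Gamma^\V(s,\pi,\tau)$.

\begin{lem}\label{change}
The factor $\Gamma_0^\V$ depends on $B$ only through the similarity class of $\V$. It does not change if $\psi$ is replaced by $\psi_a$ with $a$ close to $1$. If $E=\M_2(F)$, then $\Gamma_0^\V=\Gamma_0^{\V^\natural}$.
\end{lem}

\begin{proof}
An isometry replaces $B$ by $aBa^*$ plus a matrix that defines the zero forms. The two sets of data $(V_1,V_2,\psi_U,\zeta)$ are then conjugate under an element of $P$ with Levi part $\diag(a,\dots,a)$. Up to a common positive constant, this element multiplies the zeta integrals for $\rho$ and $\rho^w$ by $\omega(\Nrd a)$ and $\omega(\Nrd a^*)^{-1}$. So $\Gamma$ is divided by $\omega(\Nrd aa^*)$, while $\disc$ is multiplied by $\Nrd aa^*$.

For $a\in F^\times$, the similitude $(x,y)\mapsto(ax,y)$ carries the data for $B$ to those for $aB$. Conjugating by its inverse replaces $w$ by $\mm(a^{-1})w$, and the change of measure on $\fn$ cancels $\delta_P^{1/2}(\mm(a^{-1}))$. So $\Gamma$ is divided by $\omega(a)^c$, while $\disc$ is multiplied by $a^c$.

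For a unit $a$, the characters $\psi_U$ for $\psi$ and $\psi_a$ are conjugate under the element acting on $X_i$ by $a^{k-i}$. This element commutes with $\widetilde G$, and it differs from its $w$-conjugate by the scalar $a^{k-1}$ of $\GL(L)$. So $\Gamma$ changes by a power of $\omega_\tau(a)$.

Finally let $E=\M_2(F)$. Then $a^*=j\,{}^ta\,j^{-1}$ on $\M_n(E)=\M_{2n}(F)$, where $j$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In the coordinates $(x,j^{-1}y)$, the data and the measure for $\V$ become those for $\V^\natural$, and $w$ becomes $\mm(j)w$. Since $\det j=1$, the last assertion follows.
\end{proof}

\section{Statement of the main theorem}

\subsection{Definition of the $\gamma$-factor}\label{defgamma}

If $K=F$, let $\cR_i=\wedge^2$ for odd $i$ and $\cR_i=\operatorname{Sym}^2$ for even $i$. In the case $(\rU)$, let $\cR_i$ be the Asai representation (tensor induction to $W_F$) twisted by $\chi_\V^{i-1}$. Put
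\[
d^\V(s,\tau)=\prod_{i=1}^c\gamma_F(2s-c+i,\cR_i\sigma_\tau)\times
\begin{cases}\gamma_F(s-\frac{c-1}2,\sigma_\tau)&\text{if }\eta=1,\\1&\text{otherwise}.\end{cases}
\]
For $k=1$ this is a product of Tate factors. Put $\kappa=k\lceil n/2\rceil-nk(k-1)/2$ in the case $(\rU)$, and $\kappa=k$ in the other cases.

\begin{df}
The $\gamma$-factor of $\pi\times\tau$ is given by
\[
\gamma^\V(s+\tfrac12,\pi\times\tau,\psi)=e(G)^k\,\lambda_\V^\kappa\,d^\V(s,\tau)\,\Gamma_0^\V(s,\pi,\tau).
\]
\end{df}

\subsection{Main theorem}

For an irreducible representation $\pi_1$ of $\GL_r(E)$, put $\gamma(s,\pi_1\times\tau,\psi)=\gamma_F(s,\Ind_{K/F}(\sigma_{\pi_1}\otimes\sigma_\tau))$. By (P1) this is the Godement--Jacquet factor if $E\ne K$. If $E=K$ it is the Rankin--Selberg factor, multiplied by $\lambda_\V^{rk}$ in the case $(\rU)$. We put $\pi_1^*=\pi_1$ outside the case $(\rU)$.

\begin{thm}[Main]\label{main}
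Let $F$ be a local field of any characteristic $p>0$, and let $k\ge1$, with $k=1$ in the cases $(\rQ_{\pm1})$. For all $\V$, $\pi$, $\tau$ and $\psi$,
\[
\gamma^\V(s,\pi\times\tau,\psi)=\gamma_F(s,\sigma_{\pi\times\tau},\psi).
\]
The factor has the following properties.
\begin{enumerate}
\item (unramified twisting) $\gamma^\V(s,\pi\times\tau_{s_0},\psi)=\gamma^\V(s+s_0,\pi\times\tau,\psi)$.
\item (multiplicativity) If $\pi$ is a subquotient of the representation induced from $\pi_1\boxtimes\pi_0$ on a Levi subgroup $\GL_r(E)\times G(\V_0)$, then
\[
\gamma^\V(s,\pi\times\tau,\psi)=\gamma(s,\pi_1\times\tau,\psi)\,\gamma(s,\pi_1^{*\vee}\times\tau,\psi)\,\gamma^{\V_0}(s,\pi_0\times\tau,\psi).
\]
If $\tau$ is a subquotient of the representation induced from $\tau'\boxtimes\tau''$, then the factor of $\pi\times\tau$ is the product of those of $\pi\times\tau'$ and $\pi\times\tau''$.
\item (unramified cases) For unramified data the factor is $L(1-s,\sigma_{\pi\times\tau}^\vee)/L(s,\sigma_{\pi\times\tau})$.
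\item (split cases) If $E=\M_2(F)$, then $\gamma^\V=\gamma^{\V^\natural}$. If $E=F\times F$ and $\tau=\tau'\boxtimes\tau''$, then the factor is the product of the Rankin--Selberg factors of $\pi\times\tau'$ and $\pi^\vee\times\tau''$.
\item (functional equation) $\gamma^\V(s,\pi\times\tau,\psi)\,\gamma^\V(1-s,\pi^\vee\times\tau^\vee,\psi^{-1})=1$.
\item (self duality) $\gamma^\V(s,\pi^\vee\times\tau,\psi)=\gamma^\V(s,\pi\times\tau^*,\psi)$.
\item (dependence on $\psi$) Replacing $\psi$ by $\psi_a$ multiplies the factor by
\[
\det\sigma_{\pi\times\tau}(a)\,|a|_F^{(s-\frac12)\dim\sigma_{\pi\times\tau}}.
\]
\item (trivial representation) $\gamma^\V(s,1_\V\times\tau,\psi)=\gamma_F(s,\Ind_{K/F}(\sigma_0\otimes\sigma_\tau),\psi)$.
\item (global functional equation) Take a global datum, and cuspidal automorphic representations $\Pi$ of $\underline G(\A)$ and $\cT$ of $\GL_k(\A\otimes\K)$. If all data are unramified outside a finite set $S$, then
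\[
L^S(s,\Pi\times\cT)=\prod_{v\in S}\gamma^{\underline\V_v}(s,\Pi_v\times\cT_v,\underline\psi_v)\cdot L^S(1-s,\Pi^\vee\times\cT^\vee).
\]
\end{enumerate}
Properties (1)--(4) and (7)--(9) determine the factor uniquely. For this, (7) may be weakened to local constancy in $\psi$. Moreover (8) is needed only for $k=1$, in the following \emph{minimal cases}: either $G$ is trivial; or $\tau=1$ and $\V$ is anisotropic, with $n=1$ if $E\ne K$.
\end{thm}

\subsection{Relation with parameters and other $\gamma$-factors}

\begin{cor}\label{mult}
Suppose that $E=K$ is a field and $\tau$ is supercuspidal. The multiplicity of $\sigma_\tau$ in $\std\circ\sigma_\pi$ is
\[
\sum_{j\ge0}\ord_{s=-j}\gamma^\V(s,\pi\times\tau^\vee,\psi).
\]
In particular, the twisted doubling integrals determine $\std\circ\sigma_\pi$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the $j$-th term is the multiplicity of $\sigma_\tau|\cdot|^j$ minus that of $\sigma_\tau|\cdot|^{j+1}$. Every irreducible representation of $W_K$ is of the form $\sigma_\tau$.
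\end{proof}

\begin{cor}
Let $p\ne2$ and $k=1$. In the symplectic, even orthogonal and quaternionic cases, our factor coincides with that of \cite{Kak20}. Hence the latter satisfies \eqref{goal}.
\end{cor}

\begin{proof}
The proof of uniqueness (Sect.~\ref{uniq}) stays within these cases and within $k=1$. The required properties are stated in \cite[Theorem 4.4]{Kak20}, except that (8) for $n=0$ and arbitrary characters follows directly from \cite[Definition 4.1]{Kak20}.
\end{proof}

In the odd orthogonal and unitary cases with $p\neq2$ and $k=1$, the two factors are normalizations of the same functional equation. We do not compare the normalizing constants.

\section{Proof of the main theorem}

Put
\[
\rr(\pi,\tau)=\gamma^\V(s+\tfrac12,\pi\times\tau,\psi)\big/\gamma_F(s+\tfrac12,\sigma_{\pi\times\tau},\psi)\in\C(q^{-s}).
\]
We must show that $\rr=1$; for $n=0$ this holds by definition. By Theorem \ref{lfe}(3) and (P1), the condition $\rr(\pi,\tau)=1$ is Zariski closed when $\pi$ and $\tau$ vary in Bernstein components. The same holds for a finite product of such ratios. The argument below rests on the following local statements, which are proved in Sect.~\ref{comp} without using the present section.

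\begin{prop}\label{input}
\begin{enumerate}
\item If $k=1$, $\V$ is quasi-split and $\pi$ is principal, then $\rr(\pi,\tau)=1$.
\item If $k=1$ and $E$ is a division algebra, then $\rr(1_\V,1)$ is a positive real number for all large real $s$.
\item If $\tau$ is principal, with cuspidal support given by characters $\chi_1,\dots,\chi_k$ of $K^\times$, then $\rr(\pi,\tau)=\prod_i\rr(\pi,\chi_i)$ for every $\pi$.
\end{enumerate}
\end{prop}

\subsection{Unramified cases}

Suppose that $E=K$, that $E$, $\psi$, $\pi$ and $\tau$ are unramified, that $B$ is integral, and that $\disc$ is a unit. Then $\V$ is quasi-split, and Sect.~\ref{doubled} applies over $\cO$. Take $H_{\rm c}=H(\cO)$, and give volume $1$ to the integral points of $G$ and of $\mm(N_k)\backslash U$. Let $f^0_s\in I(\rho(\tau_s))$ be the $H(\cO)$-invariant section whose value at $1$ is a fixed spherical vector $v^0$. Put
\[
a(s,\tau)=\prod_{i=1}^nL(2s-n+i,\cR_i\sigma_\tau),\qquad b(s,\tau)=\prod_{i=1}^nL(2s+n+1-i,\cR_i\sigma_\tau).
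\]
If $\eta=1$, we include in these the additional factors $L(s-\frac{n-1}2,\sigma_\tau)$ and $L(s+\frac{n+1}2,\sigma_\tau)$ respectively. Then
\begin{equation}\label{dab}
d^\V(s,\tau)=b(-s,\tau^{*\vee})/a(s,\tau).
\end{equation}

\begin{prop}\label{unr}
We have $Mf_s^0=a(s,\tau)b(s,\tau)^{-1}f^0_{-s}$. The operator $Z(f^0_s,\pi)$ is the projection onto the spherical line multiplied by
\[
\W(v^0)\,L(s+\tfrac12,\sigma_{\pi\times\tau})/b(s,\tau).
\]
\end{prop}

\begin{proof}
The Satake parameter of $\rho(\tau)$ is $\sigma_\tau\otimes[n]$. On the dual of $\fn$ it acts by
\[
\cR_1(\sigma_\tau\otimes[n])=\bigoplus_{i=1}^n\cR_i\sigma_\tau\otimes[2n-2i+1],
\]
with the additional summand $\sigma_\tau\otimes[n]$ if $\eta=1$. The Gindikin--Karpelevich product therefore telescopes to $a/b$.

The function $\varphi_{f^0_s}$ is bi-invariant under $G(\cO)$, so $Z(f^0_s,\pi)$ is a multiple of the projection. Write the multiple as $C(s,\tau)L(s+\frac12,\sigma_{\pi\times\tau})/b(s,\tau)$. By \eqref{nu} we have $\nu\le1$ on $\Omega$, with equality exactly when the lattice $L'\cap W(\cO)$ is complementary to $(Y\oplus V_2)(\cO)$. By the proof of Lemma \ref{Gtilde}, these $L'$ form the orbit of $U(\cO)G(\cO)$. Hence $C(s,\tau)$ is a power series in $q^{-s}$ with constant term $\W(v^0)$.

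Assume that $\pi$ and $\tau$ are tempered. The roots of $Q_D$ at $\pi$ have absolute value $1$. By Proposition \ref{filt}, the denominator \eqref{bdef} does not vanish for $\Re s\ge0$. Nor does $b(s,\tau)$ have a pole there. So the rational function $C(s,\tau)$ is regular for $|q^{-s}|\le1$. By Proposition \ref{input}(1) and (3) we have $\rr(\pi,\tau)=1$. With \eqref{dab} and the formula for $Mf^0_s$, the functional equation then reads
\[
C(s,\tau)=C(-s,\tau^{*\vee}).
\]
Thus $C$ is regular on the whole projective line, and equals $\W(v^0)$. Finally, the coefficients of the series are regular functions of the Satake parameters, so the formula extends to all $\pi$ and $\tau$.
\end{proof}

\subsection{The global functional equation}

Fix a global datum with $n>0$, and $\Pi$ and $\cT$ as in Theorem \ref{main}(9). By Proposition \ref{input}, $\rr(\Pi_v,\cT_v)=1$ for almost all $v$.

\begin{prop}\label{prod}
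We have $\prod_v\rr(\Pi_v,\cT_v)=1$.
\end{prop}

\begin{proof}
After a shift of $s$ we may assume that $\cT$ has central character of finite order. If $k=1$, let $\underline\rho=\cT\circ\Nrd$. If $k>1$, let $\underline\rho$ be the residual Speh representation of $\GL_{kn}$ attached to $\cT$ \cite{MW89}. Its component at $v$ is the Langlands quotient of $\cT_v|\det|^{(n-1)/2}\times\dots\times\cT_v|\det|^{(1-n)/2}$. This is a product of twists of Speh representations of discrete series, and by their description in Zelevinsky's classification it is a subquotient of $\rho(\cT_v)$ \cite{Tad86,MW89}. Let $\underline\W$ be the $(N_k,\psi_N)$-Fourier coefficient on $\underline\rho$.

We first show that $\underline\W\neq0$; over number fields see \cite{JL13}. Consider the situation of Lemma \ref{exch} over $\K$. Let $\phi$ be a smooth function on the adelic points of $\GL(L)^{v_1}$, left invariant under the rational points. Let $\cF(\phi)$ and $\cF'(\phi)$ be its Fourier coefficients along $N^{v_1}$ and along $S_1N'^{v_2}$, for the characters in that lemma. Let $C\subset N'$ be the vector group which moves only $v_2$ in a homogeneous basis. It is simply transitive on $v_2+L'_{\le\deg v_1}$. Fourier expansion along $S_1$ gives
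\[
\cF(\phi)=\int_{C(\A)}\cF'(x\phi)\,\psi_A(x)^{-1}\,dx.
\]
Translating $\phi$ by $S_1(\A)$ multiplies the integrand by the character attached to $x^{-1}v_2$, and these characters are distinct for distinct $x$. By averaging translates of $\phi$, we can cut the integrand down to an arbitrarily small neighborhood of $x=1$. Hence $\cF'\ne0$ implies $\cF\neq0$ on any space stable under right translations.

Apply this $k-1$ times along a Jordan chain. As $\Phi^k$ kills the local components of $\underline\rho$, the resulting coefficient factors through the constant term of type $(k,k(n-1))$ and the Whittaker coefficient on $\GL_k$. The space of functions on $\GL_{k(n-1)}$ so obtained is locally a quotient of the $k$-th derivative, so it is again killed by $\Phi^k$. By induction, it suffices that the constant term of type $(k,\dots,k)$ have a non-zero Whittaker coefficient. This holds because that constant term is non-zero and cuspidal. Therefore $\underline\W\ne0$. By Proposition \ref{model}, it is a product of local functionals $\W_v$.

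Let $f_s=\otimes f_{s,v}$ be a section of the representation of $H^\circ(\A)$ induced from $\underline\rho|\Nrd|^s$, and let $\mathcal E(h,f_s)$ be its Eisenstein series. For $\phi\in\Pi$ put
\[
\mathcal Z(f_s,\phi)=\int_{\underline G(\F)\backslash\underline G(\A)}\int_{U(\F)\backslash U(\A)}\mathcal E(ug,f_s)\,\psi_U(u)^{-1}\phi(g)\,du\,dg.
\]
The integration is over a compact set. By \cite{BL24}, the Eisenstein series is rational in the unramified character $|\cdot|^s$ and satisfies the usual functional equation. In our notation this reads $\mathcal E(h,Mf_s)=\mathcal E(\zeta^kh\zeta^k,f_s)$, with $M=\otimes M_v$, since our measures give $\fn(\F)$ covolume $1$. As $\zeta$ centralizes $\underline G$ and fixes $\psi_U$, we obtain $\mathcal Z(Mf_s,\phi)=\mathcal Z(f_s,\phi)$.

For $\Re s\gg0$, expand the Eisenstein series as an absolutely convergent sum over rational Lagrangians $L'$, and group the terms into $U(\F)$-orbits. Each orbit gives an inner Fourier coefficient along $U\cap P_{L'}$, which factors through the local coinvariants at every place. By Lemma \ref{orbit}(1) it vanishes if $L'\cap Y\neq0$. By Lemma \ref{orbit}(2), the sum of the terms with a given $D\ne0$ is a function of $g$ which is left invariant under $P_D(\F)N_D(\A)$. The parabolic subgroup $P_D$ is proper and $\phi$ is cuspidal, so these terms contribute nothing. Only $\Omega$ remains:
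\[
\mathcal Z(f_s,\phi)=\int_{\underline G(\A)}\prod_v\varphi_{f_{s,v}}(g_v)\,\phi(g)\,dg=\Bigl(\bigotimes_vZ(f_{s,v},\Pi_v)\,\phi\Bigr)(1).
\]
This is non-zero for suitable $f_s$ and $\phi$. The same unfolding applies to $Mf_s$ for $\Re s\ll0$. For $S$ large, Theorem \ref{lfe} and Proposition \ref{unr} (applied to $\underline\V_v^\natural$ in the quaternionic cases) give
\[
\prod_{v\in S}\Gamma^{\underline\V_v}(s,\Pi_v,\cT_v)=
\frac{L^S(s+\frac12,\Pi\times\cT)}{L^S(\frac12-s,\Pi\times\cT^{*\vee})}\cdot\frac{b^S(-s,\cT^{*\vee})}{a^S(s,\cT)}.
\]
By (P2), all the $L$-functions on the right come from $\ell$-adic Galois representations. We apply Grothendieck's functional equation and the product formula for $\varepsilon$-factors \cite{Lau87}, recalling that $\gamma$-factors depend only on semisimplifications. The right hand side becomes
\[
\prod_{v\in S}\gamma_{\F_v}(s+\tfrac12,\sigma_{\Pi_v\times\cT_v})\big/d^{\underline\V_v}(s,\cT_v).
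\]
Finally, each of $\omega_{\cT_{v,s}}(\disc)$, $\lambda_{\underline\V_v}$ and $e(\underline G_v)$ has product $1$ over all places; for the last see \cite{Kot83}.
\end{proof}

\subsection{Globalization}

The following is a variant of the Poincar\'e series arguments in \cite{GL18,GL17}.

\begin{lem}\label{dense}
Let $\mathbf G$ be a connected reductive group over $\F$, and let $\Sigma$ be an infinite set of places at which it splits. Let $\fs_v$ be Bernstein components at the places of a finite set $S$, at least one of them supercuspidal. Consider the cuspidal automorphic representations $\Pi$ such that
\begin{itemize}
\item $\Pi_v$ lies in $\fs_v$ for $v\in S$;
\item $\Pi_v$ is principal for $v\notin S$, and lies in the component of the trivial representation for $v\notin S\cup\Sigma$.
\end{itemize}
Then the points $(\Pi_v)_{v\in S}$ are Zariski dense in $\fs=\prod_{v\in S}\fs_v$.
\end{lem}

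\begin{proof}
Let $0\neq z\in\fz_\fs$, and choose $\varphi_S\in zC_c^\infty(\mathbf G(\F_S))_\fs$ with $\varphi_S(1)\ne0$. For $v\notin S$ let $\varphi_v$ be the characteristic function of a hyperspecial subgroup $\mathbf G(\cO_v)$ at almost all places, and of an Iwahori subgroup at the others. Only finitely many $\gamma\in\mathbf G(\F)$ lie in the support of the product $\varphi$.

For each such $\gamma\ne1$, choose a different place $v\in\Sigma\smallsetminus S$ of good reduction at which $\gamma$ does not reduce to $1$. One of two opposite pro-$p$ Iwahori subgroups of $\mathbf G(\cO_v)$ does not contain $\gamma$. Replace $\varphi_v$ by its characteristic function.

Now $\sum_\gamma\varphi(\gamma g)$ is non-zero at $g=1$. It has compact support modulo $\mathbf G(\F)$, and it is cuspidal because one $\fs_v$ is supercuspidal. So it pairs non-trivially with some irreducible cuspidal representation $\Pi$, and $\Pi(\varphi)\ne0$. Hence $z(\Pi_S)\ne0$. An irreducible representation with a vector fixed by an Iwahori subgroup lies in the component of the trivial representation. One of a split group with a vector fixed by a pro-$p$ Iwahori subgroup is principal. So $\Pi$ has the required form.
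\end{proof}

Proposition \ref{prod}, Lemma \ref{dense} and Zariski closedness give the following.

\begin{cor}\label{principle}
Fix a global datum and a cuspidal $\cT$. Let $\fs_v$ be components of $\underline G_v$ for $v$ in a finite set $S$, at least one of them supercuspidal. Suppose that $\rr(\pi,\cT_v)=1$ for all $v\notin S$ and all principal $\pi$. Then $\prod_{v\in S}\rr(\pi_v,\cT_v)=1$ for all $\pi_v$ in $\fs_v$.
\end{cor}

At a place where $\underline G$ splits there are supercuspidal representations, for instance of depth zero. So if $\rr(\pi,\cT_v)=1$ for all $v\notin S$ and \emph{all} $\pi$, we can add such a place to $S$, and the supercuspidality hypothesis may be dropped.

\subsection{Proof of the identity \eqref{goal}}

By Lemma \ref{change} we may assume that $E\ne\M_2(F)$, and that $(\V,\psi)$ is the localization of a global datum at $v_0$. We obtain $\cT$ from Lemma \ref{dense} applied to $\Res_{\K/\F}\GL_k$. By Zariski closedness, it suffices each time to treat the $\tau$ of the form $\cT_{v_0}$.

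\emph{Step 1: $k=1$ and $\V$ is quasi-split.} If $G$ is a torus, Proposition \ref{input}(1) applies. Otherwise we globalize the hyperbolic planes and the remaining summand separately, so that $\underline\V$ is quasi-split everywhere. By Proposition \ref{input}(1) and Corollary \ref{principle} with $S=\{v_0\}$, we have $\rr(\pi,\tau)=1$ for supercuspidal $\pi$. For general $\pi$, take $S=\{v_0,v_1\}$ with a supercuspidal component at $v_1$.

\emph{Step 2: $k=1$ and $\V$ is not quasi-split.} Then $E$ is a division algebra. Let $S_0$ be the finite set of places $v\neq v_0$ at which $\underline\V$ is not quasi-split. Choose $m$ so that $\underline\V_v$ becomes quasi-split over the unramified extension of degree $m$ for all $v\in S_0$. By weak approximation and Krasner's lemma, there is a separable extension of $\F$ of degree $m$ which induces these extensions at $S_0$, and in which $v_0$ splits into places $v_1,\dots,v_m$. Over this extension we have a global datum which equals $(\V,\psi)$ at each $v_i$ and is quasi-split elsewhere.

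Step 1 and Corollary \ref{principle} with $\cT=1$ give $\rr(1_\V,1)^m=1$. So the rational function $\rr(1_\V,1)$ is a constant root of unity, and it is $1$ by Proposition \ref{input}(2). Shifting $s$, we get $\rr(1_\V,\tau)=1$ for all unramified $\tau$. Now take $\cT$ in any given component at $v_1$ and unramified at $v_2,\dots,v_m$. Corollary \ref{principle} applied to $(\pi,1_\V,\dots,1_\V)$ gives $\rr(\pi,\cT_{v_1})=1$.

\emph{Step 3: $k>1$.} By Steps 1 and 2 and Proposition \ref{input}(3), $\rr(\pi,\tau)=1$ for all $\V$ and $\pi$ when $\tau$ is principal. Given a supercuspidal component of $\GL_k(K)$, choose $\cT$ in this component at $v_0$ and principal elsewhere. Corollary \ref{principle} gives $\rr(\pi,\cT_{v_0})=1$ for all $\pi$, which settles all supercuspidal $\tau$. Given an arbitrary component, choose $\cT$ in it at $v_0$, supercuspidal at one other place, and principal elsewhere. The same argument applies, and \eqref{goal} is proved.

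\subsection{Formal properties}

Properties (1)--(7) now follow from (P1) and the standard properties of the $\gamma$-factors of Weil group representations. Property (8) is Lemma \ref{triv}. Property (9) follows from (P2) and the functional equation of $\ell$-adic $L$-functions.

\subsection{Uniqueness}\label{uniq}

Consider another family with the stated properties, and let $\rr'$ be its ratio to ours. By (1), (2), (4) and the minimal cases of (8), we have $\rr'=1$ in two situations:
\begin{itemize}
\item $E$ is $F$ or split, $G$ is split, and $\pi$ and $\tau$ are principal;
\item $\pi$ and $\tau$ lie in the components of the trivial representations, and the anisotropic kernel of $\V$ has rank at most $1$ if $E$ is a quaternion division algebra.
\end{itemize}
By (2) and (4), it remains to treat supercuspidal $\pi$ and $\tau$ when $E$ is a division algebra and $G$ has compact center. By local constancy in $\psi$ we may work at a place $v_0$ of a global datum. In the quaternionic cases we arrange that $\E$ is ramified at only one other place, and that the anisotropic kernel has rank at most $1$ there.

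Let $\Sigma$ be the set of places where both $\E$ and $\underline G$ split. Lemma \ref{dense} gives $\Pi$ and $\cT$ such that $\Pi_{v_0}=\pi$, $\cT_{v_0}$ is an unramified twist of $\tau$, and all other places fall under the two situations above. Properties (3), (9) and (1) now give $\rr'=1$ at $v_0$.

\section{The $\gamma$-factor of principal series and of the trivial representation}\label{comp}

It remains to prove Proposition \ref{input}. In Sects.~\ref{tori}--\ref{sign} we have $k=1$. There we write $\omega$ for $\tau$, and we also regard it as a character of $\GL_m(E)$ through $\Nrd$.

\subsection{Tori}\label{tori}

We use the classical evaluation of a Jacobi integral.

\begin{lem}\label{jacobi}
Let $E'$ be a quadratic \'etale algebra over a local function field $F'$, and let $\mu$ be a character of $E'^\times$ of absolute value $|\cdot|_{E'}^x$ with $\frac12<x<1$. For the quotient of the self-dual measures,
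\[
\int_{\Tr z=1}\mu(z)^{-1}\,dz=\gamma_{E'}(0,\mu)\big/\gamma_{F'}(-1,\mu|_{F'^\times}).
\]
\end{lem}

\begin{proof}
The integral converges absolutely; call it $I$. The push-forward of $\mu(z)^{-1}dz$ under the trace is $I\mu(y)^{-1}|y|_{F'}\,dy$. Its Fourier transform on $F'^\times$ is the restriction of the Fourier transform of $\mu(z)^{-1}dz$. By Tate's functional equation, their values at $1$ are $I\gamma_{F'}(-1,\mu|_{F'^\times})$ and $\gamma_{E'}(0,\mu)$.
\end{proof}

An element $g\in\widetilde G$ fixes $V_1$, so its lower block row has the form $(C,1-CB^*)$. If $R$ is invertible, then $C=\epsilon(1-g)R^{-1}$. The lower row of $w\nn(Z)$ is $(\epsilon,\epsilon Z)$. Hence, if $Z+B^*$ is invertible, then $Pw\nn(Z)=Pg_Z$ for the element $g_Z$ with $C=(Z+B^*)^{-1}$. Moreover $g_Z(w\nn(Z))^{-1}$ has Levi part $\mm(\epsilon B-Z)$. For a character $\pi$ of $G$ it follows that
\begin{equation}\label{kernel}
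\Gamma^\V(s,\pi,\omega)=\int_\fn\omega_{s+\frac{c+\eta}2}(\epsilon B-Z)^{-1}\,\pi(g_Z\zeta)^{-1}\,dZ
\end{equation}
wherever the integral converges absolutely. If $\V$ is anisotropic, this is so for $\Re s\gg0$.

\begin{prop}\label{base}
We have $\rr(\pi,\omega)=1$ in the cases $(\rO,n=1)$ and $(\rU,n=1)$, and in the anisotropic case $(\rO,n=2)$.
\end{prop}

\begin{proof}
By Zariski closedness we may assume that $\pi$ and $\omega$ are unitary, and we take $0<\Re s<\frac12$. For $(\rO,n=1)$ we have $\fn=0$ and $\disc=B$, so $\Gamma_0^\V=1$.

For $(\rU,n=1)$ we scale so that $R=1$. Then $z=B-Z$ runs over the elements of trace $1$, and $g_Z\zeta=z/z^*$. The character $\pi_E(z)=\pi(z/z^*)$ corresponds to $\std\circ\sigma_\pi$. By \eqref{kernel} and Lemma \ref{jacobi},
\[
\Gamma_0^\V=\gamma_E(s+\tfrac12,\pi_E\omega)/\gamma_F(2s,\omega|_{F^\times}).
\]

For $(\rO,n=2)$ we may take $\qf$ to be the norm $N$ of a separable quadratic extension $E'$. Choose a basis $1,\theta$ with $\Tr\theta=1$, and put $\delta=\theta-\bar\theta$. Then
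\[
B=\begin{pmatrix}1&1\\0&N\theta\end{pmatrix},\qquad Z=\begin{pmatrix}0&y\\-y&0\end{pmatrix},\qquad\disc=N\delta.
\]
The element $z=(\theta-y)/\delta$ runs over the elements of trace $1$. We have $dz=|\disc|^{-1/2}dy$ and $\det(B-Z)=\disc\,Nz$. From $\det(1-g_Z)=(Nz)^{-1}=N(1+z/\bar z)$ we get $g_Z\zeta=(z/\bar z)^{\pm1}$, with a sign independent of $z$. Hence, with $\pi_{E'}(z)=\pi(z/\bar z)$,
\[
\Gamma_0^\V=\gamma_{E'}(s+\tfrac12,\pi_{E'}\cdot\omega\circ N)/\gamma_F(2s,\omega^2).
\]

In the last two cases the denominator is $d^\V(s,\omega)$, and the numerator is $\lambda_\V^{-1}\gamma_F(s+\frac12,\sigma_{\pi\times\omega})$.
\end{proof}

\subsection{Removing a hyperbolic plane}

Let $\V$ be the orthogonal sum of $\V_0$ and a hyperbolic plane, and assume $E\ne\M_2(F)$. We follow the proof of multiplicativity in \cite{LR05}, keeping track of the constant.

\begin{prop}\label{hyp}
Let $\pi$ be a subquotient of the representation induced from $\mu\boxtimes\pi_0$, where $\mu$ is a character of $E^\times$. Then
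\[
\Gamma_0^\V(s,\pi,\omega)=j(s)\,\beta(s,\mu)\,\Gamma_0^{\V_0}(s,\pi_0,\omega),
\]
where $j$ and $\beta$ have the following properties.
\begin{enumerate}
\item Let $E=K$. Put $\lambda'=\lambda_\V$ in the case $(\rU)$, and $\lambda'=1$ otherwise. Then
\[
j(s)=\lambda'\,\gamma_K(2s,\omega\omega^*)\frac{d^{\V_0}(s,\omega)}{d^\V(s,\omega)},\qquad
\beta(s,\mu)=\frac{\gamma_K(s+\frac12,\mu\omega)\,\gamma_K(s+\frac12,\mu^{*-1}\omega)}{\gamma_K(2s,\omega\omega^*)}.
\]
\item Let $E$ be a division algebra, $\omega=1$, and $\mu$ positive. Then $j(s)>0$ and $\beta(s,\mu)<0$ for all large real $s$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $B$ to have the matrix of $\V_0$ in the rows and columns $2,\dots,n-1$, the entry $B_{1n}=1$, and zeros elsewhere. Then $\disc=\Nrd(-\epsilon)\disc_0$, where $\disc_0$ is the determinant of $\V_0$. Let $x_i$ and $y_i$ be the standard bases of the two summands of $W$, and let $v$ be the last basis vector of $V$. Then $i_1(v)=y_n$ and $i_2(v)=\epsilon x_1-y_n$. Put $D=i_2(v)E$. Let $Q=M_QU_Q$ be the stabilizer of $x_1E\oplus y_nE$. We have $M_Q=\GL_2(E)\times H_0$, where $H_0$ is the group $H$ for $\V_0$. Moreover $N_D\subset U_Q$, and the factor $E^\times$ of $M_D$ embeds in $\GL_2(E)$ by
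\[
g(t)=\begin{pmatrix}t&0\\ \epsilon(1-t)&1\end{pmatrix}.
\]
Let $\cN=\nn(\fn)$, and let $\bar\cN$ be the opposite subgroup. Embed $I(\omega_s)$ in a principal series of $H$, and consider the standard intertwining operator
\[
\Psi f(h)=\int_{U_Q\cap\bar\cN}f(uh)\,du.
\]
All intertwining operators in this proof involve only roots in $\cN$ or $\bar\cN$, so they are regular for generic $s$. Extend $\delta_{P_D}$ to $M_Q$ as a power of $|\Nrd|$ on $\GL_2(E)$. Comparing modulus characters, we see that $\delta_{P_D}^{-1/2}\Psi f|_{M_Q}$ lies in $I_1\otimes I_0$. Here $I_1=\omega_s\times(\omega_s^*)^{-1}$ is a representation of $\GL_2(E)$, and $I_0$ is $I(\omega_s)$ for $\V_0$.

On $I_1$ we have the zeta integral $\int_{E^\times}f(g(t))\mu(t)\,d^\times t$, and the operator
\[
M_1f(h)=\int_Ef\left(\begin{pmatrix}0&1\\ \epsilon&0\end{pmatrix}\begin{pmatrix}1&Z\\0&1\end{pmatrix}h\,g(-1)\right)dZ.
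\]
For each simple factor of $E$, the boundary of the open orbit consists of two points. So these satisfy a functional equation as in Theorem \ref{lfe}. We write its factor as $\omega(\epsilon)\beta(s,\mu)$.

Let $Tf(g)$ be the product of the zeta integrals for $\mu$ and $\pi_0$, applied to $\delta_{P_D}^{-1/2}\Psi(gf)|_{M_Q}$. Then $T$ is a $G$-map to a representation induced from a multiple of $(\mu\boxtimes\pi_0)^\vee$, so it is a $\pi$-map. The $U_Q$-orbit of $L$ consists of Lagrangians with the same associated graded module as $L$ for the flag defining $Q$. These are complementary to $V_2$, and by Lemma \ref{Gtilde} they are permuted simply transitively by $N_D$. Thus, for $f$ supported on $\Omega$, the function $\Psi f|_{M_D}$ is the constant term of $\varphi_f$ along $N_D$, for a measure independent of $\omega_s$. Therefore $T$ and the map $T^w$ for $(\omega_s^*)^{-1}$ agree on $C_c^\infty(G)$, and $T^w\circ M=\Gamma^\V T$ by Theorem \ref{lfe}(2).

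Write $w=\mm(a)w'$, where $a$ is the transposition of $x_1$ and $x_n$. Then $\omega_s(a)=\omega(-1)$. The element $w'$ lies in $M_Q$, and its components are the Weyl elements defining $M_1$ and the operator $M_0$ for $\V_0$. Similarly $\zeta=(g(-1),\zeta_0)$, where $\zeta_0$ is the element $\zeta$ for $\V_0$. Put $f'(h)=\int_{Q\cap\bar\cN}f(uh)\,du$. Then
\[
(M_1\otimes M_0)\Psi f(h)=f'(w'h\zeta),\qquad
\Psi Mf(h)=\omega(-1)\int_{U_Q\cap\cN}\int_{\bar U_Q\cap\bar\cN}f'(\bar uuw'h\zeta)\,d\bar u\,du,
\]
in the sense of meromorphic continuation. The last two integrations are intertwining operators in opposite directions between the same two minimal parabolic subgroups. Their composite is a scalar $j(s)$, the product of Harish-Chandra's rank one $j$-functions over the roots in $U_Q\cap\cN$ \cite[\S IV.3]{Wal03}. Hence $\Gamma^\V=\omega(-\epsilon)\,j\,\beta\,\Gamma^{\V_0}$, which is the asserted formula for $\Gamma_0^\V$.

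We prove (1). The $j$-function of $\SL_2$ at a character $\chi$ is $\gamma(1,\chi)/\gamma(0,\chi)$ for the self-dual measures. The roots in $U_Q\cap\cN$ contribute the groups $\SL_2(K)$ with the characters $\omega\omega^*|\cdot|^{2s-n+i}$ for $2\le i\le n-1$. In the cases $(\Sp)$ and $(\rU)$ there is also one $\SL_2(F)$, with the character $\omega|\cdot|^{s-(n-1)/2}$ restricted to $F^\times$. The product over $i$ telescopes to
\[
\gamma_K(2s,\omega\omega^*)/\gamma_K(2s-n+2,\omega\omega^*).
\]
In the case $(\rU)$ we have $\lambda_\V\gamma_K(s,\omega\omega^*)=\gamma_F(s,\cR_1\omega)\gamma_F(s,\cR_2\omega)$. Comparison with the definition of $d^\V$ gives the formula for $j$.

To compute $\beta$, put $z_2=\epsilon Z$ and $z_1=1-z_2$. Then
\[
g(-z_1/z_2)=\begin{pmatrix}\epsilon z_1&*\\0&z_2^{-1}\end{pmatrix}\begin{pmatrix}0&1\\ \epsilon&0\end{pmatrix}\begin{pmatrix}1&Z\\0&1\end{pmatrix}.
\]
As in \eqref{kernel}, for unitary characters and $0<\Re s<\frac12$ we obtain
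\[
\beta(s,\mu)=\int_{z_1+z_2=1}(\mu\omega)_{s+\frac12}(z_1)^{-1}\,(\mu^{-1}\omega^*)_{s+\frac12}(z_2)^{-1}\,dz.
\]
Lemma \ref{jacobi} for $K\times K$ over $K$ gives the formula, which extends to all characters by rationality.

We prove (2). For an unramified character, a rank one $j$-function equals $\mathbf c(y)\mathbf c(y^{-1})$. By \cite[Theorem 3.1]{Cas80}, $\mathbf c(y)$ is a positive multiple of $(1-\alpha y)(1+\alpha'y)/(1-y^2)$ with $\alpha,\alpha'>0$. In our situation $y$ is positive and tends to $0$ as $s\to+\infty$. As $\mathbf c$ has positive limits at $0$ and $\infty$, we get $j(s)>0$.

Let $f_s\in I_1$ be the spherical vector with $f_s(1)=1$. Then $M_1f_s$ is a positive multiple of $f_{-s}$ for large $s$. We have $f_s(g(t))=y^{|\ord_Et|}$, where now $y>0$ tends to $0$ as $s\to+\infty$ and to $\infty$ as $s\to-\infty$. Let $u$ be the value of $\mu$ at a uniformizer of $E$. The zeta integral of $f_s$ is a positive constant times
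\[
\frac{1-y^2}{(1-uy)(1-u^{-1}y)}.
\]
This tends to $1$ as $s\to+\infty$ and to $-1$ as $s\to-\infty$. Hence $\beta(s,\mu)<0$ for large $s$.
\end{proof}

Let $E=K$. We have $e(G)=e(G(\V_0))$ and $\lambda_\V=\lambda_{\V_0}$, and in the case $(\rU)$ the exponent $\kappa$ increases by $1$ from $\V_0$ to $\V$. So Proposition \ref{hyp}(1) and (P1) give $\rr(\pi,\omega)=\rr(\pi_0,\omega)$. By induction, starting from $n=0$ or from Proposition \ref{base}, we obtain Proposition \ref{input}(1). The case $E=\M_2(F)$ follows from Lemma \ref{change}.

\subsection{The sign for the trivial representation}\label{sign}

Let $E$ be a division algebra, $\pi=1_\V$ and $\omega=1$, and let $s$ be large and real. If $\V$ is anisotropic, then $\Gamma_0^\V>0$ by \eqref{kernel}. By Proposition \ref{hyp}(2), the sign of $\Gamma_0^\V$ is therefore $(-1)^{\rk G}$ in general.

On the other hand, $\gamma_F(s,1)<0$. If $\chi_\V\ne1$ corresponds to $E'/F$, then
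\[
\lambda_\V^{-1}\gamma_F(s,\chi_\V)=\gamma_{E'}(s,1)/\gamma_F(s,1)>0.
\]
By Lemma \ref{triv}, the quotient $\gamma_F(s+\frac12,\sigma_{1_\V\times1})/d^\V(s,1)$ is a product of Tate factors of the characters $1$ and $\chi_\V$ at large real arguments. Count them, with sign $-1$ for those in the denominator. If $\chi_\V\ne1$, there are $\kappa$ factors with the character $\chi_\V$. The number of factors with the trivial character is
\[
\begin{cases}c/2-1&\text{if $\eta=-1$ and $\chi_\V\ne1$},\\ \lfloor c/2\rfloor&\text{otherwise},\end{cases}
\]
which equals $\rk G_{\rm qs}$. Thus $\rr(1_\V,1)$ is real, with sign $e(G)(-1)^{\rk G}(-1)^{\rk G_{\rm qs}}=1$. This proves Proposition \ref{input}(2).

\subsection{Principal series of $\GL_k$}

Let $E=K$, and let $\chi=(\chi_1,\dots,\chi_k)$ be characters of $K^\times$, twisted by independent variables as in Sect.~\ref{speh}. Then $\rho=\chi_1\circ\det\times\dots\times\chi_k\circ\det$. We take for $\W$ the Jacquet integral, that is, the functional given by $\int_{N_k}v(u)\psi_N(u)^{-1}du$ on vectors $v$ supported on the open cell. This is legitimate by Proposition \ref{model}(2), because the open cell already has non-zero coinvariants at every specialization. By induction in stages, we regard the elements of $I(\chi)=I(\rho)$ as scalar functions on $H$.

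For $i<k$ let $w_i$ be the element of $\mm(\GL_{kn})$ given by $\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$ on $X_i\oplus X_{i+1}$. Let $M_if(h)=\int f(w_iuh)\,du$ be the corresponding intertwining operator, with $u$ running over the block $\Hom(X_{i+1},X_i)$. It exchanges $\chi_i$ and $\chi_{i+1}$. Let $w_k$ and $M_k$ be the element $w$ and the operator $M$ of the case $k=1$, acting on $V^\Box$. The operator $M_k$ replaces $\chi_k$ by $\chi_k^{*-1}$. We claim that
\begin{equation}\label{simple}
Z\circ M_k=\Gamma(\pi,\chi_k)\,Z,\qquad
Z\circ M_i=\prod_{a=0}^{n-1}\gamma_K(-a,\chi_i\chi_{i+1}^{-1})^{-1}\,Z\quad(i<k).
\end{equation}
By Theorem \ref{lfe}(1), it suffices to check this on any space of sections whose coinvariants contain $C_c^\infty(G)$.

Let $Q'$ be the parabolic subgroup opposite to the one with radical $U$. On sections supported on $Q'U$, integration over $U$ against $\psi_U^{-1}$ is a compactly supported integral. It takes values in the representation $I(\chi_k)$ of the case $k=1$, and it commutes with $G$ and with $M_k$. By the uniqueness in Theorem \ref{lfe}(1) for $k=1$, the restriction of $Z$ to these sections is this integration followed by the zeta integral for $\chi_k$. This proves the first equation.

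For the second, it suffices to compute the effect of $M_i$ on $\W$. In the same way, this reduces to $\GL_{2n}$. Identify a vector supported on the open cell with a function $\varphi$ on the lower unipotent group $\M_n(K)$, and put $\xi=\chi_i\chi_{i+1}^{-1}$. The identity
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&Z\\0&1\end{pmatrix}
=\begin{pmatrix}-Z^{-1}&1\\0&-Z\end{pmatrix}\begin{pmatrix}1&0\\Z^{-1}&1\end{pmatrix}
\]
gives $M_i\varphi(Y)=\int\xi(\det Z)\,\varphi(Y-Z)\,|\det Z|^{-n}dZ$. On any vector, $\W$ is given by integration over a sufficiently large lattice. So $\W$ is multiplied by the integral of $\xi(\det Z)\psi_K(-\tr Z)|\det Z|^{-n}$ over such a lattice. By the Godement--Jacquet functional equation for $\xi\circ\det$ \cite{GJ72}, this integral is the constant in \eqref{simple}.

Evaluating on the blocks $X_i$ and $Y_i$, we find
\[
w=(w_kw_{k-1}\cdots w_1)(w_kw_{k-1}\cdots w_2)\cdots(w_k).
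\]
This is a reduced expression, and the $w_i$ permute the matrix coordinates up to signs and $*$. Hence $M$ is the composite of the corresponding operators $M_i$, applied from left to right. The identification of $\rho^w$ with the representation induced from $(\chi_k^{*-1},\dots,\chi_1^{*-1})$ preserves the Jacquet integral. In the composite, each $\chi_j$ is inverted once, and $\chi_j^{*-1}$ is then moved past every $\chi_i$ with $i<j$. We apply \eqref{simple} and specialize all variables to $s$:
\[
\Gamma^\V(s,\pi,\tau)=\prod_i\Gamma^\V(s,\pi,\chi_i)\cdot\prod_{i<j}\prod_{a=0}^{n-1}\gamma_K(2s-a,\chi_i\chi_j^*)^{-1}.
\]
Finally, for every $l$,
\[
\cR_l\Bigl(\bigoplus_i\chi_i\Bigr)=\bigoplus_i\cR_l\chi_i\oplus\bigoplus_{i<j}\Ind_{K/F}(\chi_i\chi_j^*).
\]
So the terms with $i<j$ in $d^\V(s,\tau)$ cancel those in $\Gamma^\V$. In the case $(\rU)$ they leave the constant $\lambda_\V^{nk(k-1)/2}$, which is accounted for in the definition of $\kappa$. Thus $\gamma^\V(s,\pi\times\tau,\psi)=\prod_i\gamma^\V(s,\pi\times\chi_i,\psi)$. This proves Proposition \ref{input}(3), and with it Theorem \ref{main}.

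\end{document}
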